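\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rstar}{\mathring{\star}}

\title{A sparse and nearly optimally conditioned hierarchical basis for the full and trimmed polynomial spaces of finite element exterior calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isaac (2021) unified the geometric decompositions of the full and trimmed spaces of polynomial differential forms, and left open the construction of an explicit orthonormal basis for the weighted inner product that arises there. Beuchler, Pillwein, Sch\"oberl and Zaglmayr gave shape functions with sparse element matrices in dimensions two and three. This paper constructs one closed-form hierarchical basis that solves both problems for $k$-forms in every dimension $n$. It contains a local basis of every full and every trimmed space. In this basis the exterior derivative is diagonal away from the Whitney forms, canonical interpolation is truncation, and the mass and stiffness matrices have a number of nonzeros per row that is bounded independently of the degree $p$. On any shape-regular mesh the diagonally scaled mass matrix has condition number $O((p^2\log p)^{n-k})$. We show that no hierarchical geometrically decomposed basis has condition number of order less than $p^{2(n-k)}$.
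\end{abstract}

\section{Introduction}

We begin with scalar finite elements, where the goals of this paper can be described without differential forms.

\subsection{Scalar-valued shape functions}

Let $J_j^{a,b}$ be the Jacobi polynomial of degree $j$ that is orthonormal on $[0,1]$ for the weight $(1-t)^at^b$. The classical high-order basis on an interval consists of $t$, $1-t$ and the bubbles
\[
a_j(t)=t(1-t)J_j^{1,1}(t),\qquad j\ge0 .
\]
This basis is \emph{hierarchical}: raising the degree only adds functions. The bubbles are orthonormal for the weight $1/(t(1-t))$. Their derivatives are multiples of the Legendre polynomials, which are the natural basis of the next space in the de Rham complex. Each $a_j$ is a combination of two Legendre polynomials, so the mass matrix is banded.

On a triangle with barycentric coordinates $\lambda_0,\lambda_1,\lambda_2$, put $t=\lambda_0+\lambda_1$. Take a shape function $\alpha$ of degree $r$ on the edge $\{\lambda_2=0\}$ and evaluate it at $(\lambda_0,\lambda_1)/t$. Then
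\begin{equation}\label{eq:scalar}
t^r\alpha\qquad\text{and}\qquad t^r(1-t)J_j^{1,2r-1}(t)\,\alpha,\quad j\ge0,
\end{equation}
are polynomials on the triangle. The first extends $\alpha$, and the others vanish on the edge. Repeating this step gives the scalar bases of Dubiner \cite{Du} and of Sherwin and Karniadakis \cite{SK}.

\subsection{Finite element exterior calculus}

Finite element exterior calculus \cite{AFW06} treats $H^1$, $H(\mathrm{curl})$, $H(\mathrm{div})$ and $L^2$ as spaces of differential $k$-forms, and treats the gradient, curl and divergence as one operator $\dd$. On an $n$-simplex $T$ it has two families of elements, the full spaces $\cP_r\Lambda^k(T)$ and the trimmed spaces $\cP_r^-\Lambda^k(T)$. The N\'ed\'elec elements of the first kind and the Raviart--Thomas elements are trimmed. The N\'ed\'elec elements of the second kind and the Brezzi--Douglas--Marini elements are full. The smallest space $\cP_1^-\Lambda^k(T)$ is spanned by the Whitney forms.

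A basis is \emph{geometrically decomposed} if each member has a \emph{home face}, has zero trace on every face that does not contain its home, and the members with home $f$ have linearly independent traces on $f$. Such bases can be glued into local bases on a mesh. Arnold, Falk and Winther \cite{AFW09} built them from barycentric monomials, separately for the two families and for each degree.

Isaac \cite{Is} showed that a single pointwise operator $\rstar$ maps each family onto the trace-free subspaces of the other, and that a single extension operator decomposes both. He observed that forms orthonormal for $\int_T\zeta\wedge\rstar\eta$ would supply shape functions and dual functionals at once, and he left their construction open \cite[Section 3.4]{Is}. Behind that question lies a larger one: can the properties of the basis on the interval be had simultaneously for all $n$, all $k$ and both families?

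\subsection{One basis for both families}

We show that they can. We add one formula to the two in \eqref{eq:scalar}, and obtain by recursion on the dimension a family $\Psi(T)$ of polynomial forms with the following properties.

\begin{enumerate}
\item It is geometrically decomposed, and it contains a basis of $\cP_r^-\Lambda^k(T)$ and of $\cP_r\Lambda^k(T)$ for all $k$ and all $r\ge1$ (Theorem~\ref{thm:basis}).
\item Apart from the Whitney forms, its members come in pairs $\psi$, $\dd\psi/\sqrt{\mu}$ with explicit integers $\mu$.
\item Its interior members are the images under $\rstar$ of an orthonormal basis for Isaac's inner product (Corollary~\ref{cor:star}).
\item The canonical projections onto both families act by discarding terms (Theorem~\ref{thm:trunc}).
\item Every bilinear form in $u,\dd u$ and $v,\dd v$ with polynomial coefficients has a matrix with a bounded number of nonzeros per row (Theorem~\ref{thm:sparse}). This includes the vertex, edge and face functions.
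\item In degree $p$, the mass matrix of the $k$-forms has condition number at most $C(p^2\log(p+2))^{n-k}$ (Theorem~\ref{thm:cond}). Every hierarchical geometrically decomposed basis, however it is scaled, has condition number at least $c\,p^{2(n-k)}$ (Theorem~\ref{thm:lower}).
\end{enumerate}

Corollary~\ref{cor:mesh} transfers these statements to meshes. The third formula reads as follows in vector notation.

\paragraph{$H(\mathrm{curl})$.} Let $u=t^r\alpha$ be the extension of a scalar shape function of degree $r\ge2$ from the facet $\{t=1\}$, and let $z=J_j^{0,2r-1}(t)$. The new fields are multiples of
\[
(1-t)\big[(r-1)z+tz'\big]\nabla u+r\big[(r-1)z-(1-t)z'\big]\,u\,\nabla t .
\]

\paragraph{$H(\mathrm{div})$.} Let $u$ be the corresponding extension of a non-gradient edge element shape function of degree $r\ge2$ from a facet of a tetrahedron, and let $z=J_j^{0,2r}(t)$. The new fields are multiples of
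\[
(1-t)\big[(r-1)z+tz'\big]\,\mathrm{curl}\,u+(r+1)\big[(r-1)z-(1-t)z'\big]\,\nabla t\times u .
\]

The results have three limitations. The basis depends on an ordering of the vertices, whereas the operators of \cite{Is} do not. The two bounds in item 6 differ by a power of $\log p$. For the stiffness matrix we prove an upper bound on the condition number but do not claim that it is optimal.

\section{Preliminaries and notation}

\paragraph{Simplices.} Every simplex has ordered vertices, and its faces inherit the order. We identify a simplex with its vertex set and count it among its own faces. For a set $\rho$ of vertices, $\lambda_\rho$ is the product of the $\lambda_i$ with $i\in\rho$, and $(\dd\lambda)_\rho$ is the ordered wedge product of their differentials.

An $m$-simplex $g$ is oriented by $\vol_g=\dd\lambda_1\wedge\dots\wedge\dd\lambda_m$. Until Corollary~\ref{cor:mesh}, integrals of functions and $L^2(g)$ norms refer to the Euclidean coordinates $\lambda_1,\dots,\lambda_m$. Integration over a vertex is evaluation. The trace on a face $h$ is $\Tr_h$, and we omit it under $\int_h$. The simplex $T$ has dimension $n$, and positive constants $C$ and $c$ depend only on $n$ unless we say otherwise.

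\paragraph{Polynomial forms.} We normalize the Whitney form of a $k$-face $f=\{f_0,\dots,f_k\}$ as
\[
\phi_f=\sqrt{k!}\,\sum_{i=0}^k(-1)^i\lambda_{f_i}(\dd\lambda)_{f\setminus f_i}.
\]
Thus $\Tr_f\phi_f=\sqrt{k!}\,\vol_f$, and $\dd\phi_f$ is a multiple of $(\dd\lambda)_f$. The space $\cP_r^-\Lambda^k$ is spanned by the products of the $\phi_f$ with barycentric monomials of degree $r-1$. It is zero for $r\le0$. A ring over a space denotes its subspace of forms with zero trace on all proper faces.

We use the following facts from \cite[Sections 3 and 4]{AFW06}. Traces preserve both families, and $\cP_{r-1}\Lambda^k\subset\cP_r^-\Lambda^k\subset\cP_r\Lambda^k$. Let $\kappa$ be contraction with the position vector from a point $v$, and let $\mathcal H_s\Lambda^k$ be the forms whose coefficients are homogeneous of degree $s$ about $v$. Then
\begin{equation}\label{eq:homotopy}
\dd\kappa+\kappa\dd=s+k\ \text{ on }\mathcal H_s\Lambda^k,\qquad
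\cP_r^-\Lambda^k=\cP_{r-1}\Lambda^k\oplus\kappa\mathcal H_{r-1}\Lambda^{k+1}.
\end{equation}
So for $r\ge1$ a form in $\cP_r\Lambda^k$ is trimmed exactly when $\kappa$ annihilates its part of degree $r$.

It is convenient to collect all form degrees in the spaces
\[
\cF_L(h)=\bigoplus_q\cP_{L-q}\Lambda^q(h),\qquad \cF_L^-(h)=\bigoplus_q\cP^-_{L-q}\Lambda^q(h).
\]
They satisfy $\cF_{L-1}\subset\cF_L^-\subset\cF_L$ and $\dd\cF_L\subset\cF_L$. For $r\ge1$, the \emph{canonical projection} $\Pi_r$ onto $\cP_r\Lambda^k(T)$ is determined by preserving the moments $\int_h\omega\wedge\eta$ for all faces $h$ and all $\eta\in\cF_r^-(h)$ of complementary form degree. The projection $\Pi_r^-$ onto $\cP_r^-\Lambda^k(T)$ is defined in the same way with $\eta\in\cF_{r-1}(h)$.

\paragraph{Collapsed coordinates.} Let $g$ have dimension $m\ge1$, last vertex $v$ and opposite facet $g'$. Put $t=1-\lambda_v$ and $y_i=\lambda_i/t$ for $i\in g'$. A form on $g'$ and its pullback by $y$ are denoted by the same letter. Then $\vol_g=\pm t^{m-1}\dd t\wedge\vol_{g'}$, and every $k$-form in the interior of $g$ can be written as
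\[
\omega=\omega^0_t+\dd t\wedge\omega^1_t .
\]
We call the forms $\omega_t^0$ and $\omega_t^1$ on $g'$ the \emph{slices} of $\omega$.

Center $\kappa$ at $v$, so that it is contraction with $t\partial_t$. For a $k$-face $f\subset g'$, the form $\phi_f$ on $g$ is a multiple of $\kappa(\dd\lambda)_f$, and it equals $t^{k+1}$ times the form $\phi_f$ of $g'$. Multiplying by monomials in the $\lambda_i$ with $i\in g'$ gives
\begin{equation}\label{eq:cone}
t^{r+k}\,\cP_r^-\Lambda^k(g')=\kappa\mathcal H_{r-1}\Lambda^{k+1}(g).
\end{equation}

\paragraph{Weighted inner products.} For a $q$-form $\eta$ and a $q$-face $\tau$ of $g$, let $\eta_\tau$ be the function obtained by evaluating $\eta$ on the edge vectors that leave the first vertex of $\tau$. If $\rho=g\setminus\tau$, then $\eta\wedge(\dd\lambda)_\rho=\pm\eta_\tau\vol_g$, with a sign that does not depend on $\eta$. Isaac's operator is
\[
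\rstar\eta=\sum_{|\rho|=m-q}\frac{\eta\wedge(\dd\lambda)_\rho}{\vol_g}\,\lambda_{g\setminus\rho}(\dd\lambda)_\rho .
\]
By \cite[Section 3.3]{Is}, $\rstar\rstar=(-1)^{q(m-q)}\lambda_g$ on $q$-forms, and $\rstar$ gives isomorphisms
\begin{equation}\label{eq:iso}
\cP_r\Lambda^q(g)\to\mathring\cP^-_{r+q+1}\Lambda^{m-q}(g),\qquad
\cP_r^-\Lambda^q(g)\to\mathring\cP_{r+q}\Lambda^{m-q}(g).
\end{equation}

The pointwise inner product
\[
\langle\zeta,\eta\rangle_G=\sum_\tau\lambda_\tau\zeta_\tau\eta_\tau
\]
satisfies $\zeta\wedge\rstar\eta=\langle\zeta,\eta\rangle_G\vol_g$. It is the inner product induced by the metric $G=\sum_i\dd\lambda_i^2/\lambda_i$. Indeed, for this metric on the positive orthant, $\theta=\sum_i\dd\lambda_i$ is a unit conormal to $g$, and the coefficients of $\theta\wedge\eta$ are the $\eta_\tau$. The substitution $\lambda_i=u_i^2$ makes $G$ a round metric, and this link between \eqref{eq:iso} and the sphere is due to Berchenko-Kogan \cite{BK}. We use two inner products,
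\[
\langle\zeta,\eta\rangle_\star=\int_g\zeta\wedge\rstar\eta=\int_g\langle\zeta,\eta\rangle_G,
\qquad
\langle\omega,\chi\rangle_g=\int_g\frac{\langle\omega,\chi\rangle_G}{\lambda_g}.
\]
Forms of different form degrees are declared orthogonal. The formula for $\rstar\rstar$ gives
\begin{equation}\label{eq:isometry}
\langle\rstar\zeta,\rstar\eta\rangle_g=\langle\zeta,\eta\rangle_\star .
\end{equation}
In collapsed coordinates $G=\dd t^2/(t(1-t))+t\,G'$, where $G'$ is the metric of $g'$, and $\lambda_g=t^m(1-t)y_{g'}$. Hence, for a $k$-form $\omega$,
\begin{equation}\label{eq:norm}
\|\omega\|_g^2=\int_0^1\Big(\frac{\|\omega^0_t\|_{g'}^2}{t^{k+1}(1-t)}+t^{1-k}\|\omega_t^1\|_{g'}^2\Big)\dd t .
\end{equation}
The weights in \eqref{eq:norm} do not depend on the dimension of $g$.

\section{The basis}

\subsection{Previous bases}

The bases of \cite{AFW09,Li} exist for all $n$ and $k$, but they are not hierarchical. Sch\"oberl and Zaglmayr \cite{SZ} introduced the principle, which we follow, of including the derivatives of the higher-order shape functions among the shape functions of the next space. The closest construction to ours is that of Haubold, Beuchler and Sch\"oberl \cite{HBS}. On triangles and tetrahedra they modify those shape functions so that the basis of each full space contains a basis of the trimmed space, and they give $L^2$-biorthogonal functions for $H(\mathrm{div})$. Brubeck, Farrell, Kirby and Parker \cite{BFKP} obtain orthogonal bubbles by solving eigenvalue problems numerically for each degree.

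Our formulas come from separating variables for the metric $G$. This method is classical for forms on cones \cite{Ch}. All the identities that we need are verified below.

\subsection{Three cone operators}

Let $\alpha\in\cP_r^-\Lambda^k(g')$ be a form to which we have assigned the \emph{order} $r\ge1$. Put
\[
w=r+k,\qquad \mu=\mu(\alpha)=(r+k)(r-1),\qquad\beta=2r+k-1,
\]
and for $j\ge0$ define
\[
a_j=t^w(1-t)J_j^{1,\beta},\qquad e_j=t^wJ_j^{0,\beta},\qquad b_j=t^{k+2}(1-t)\big(t^{-k-1}e_j\big)'.
\]
We define the following forms on $g$, the last one only for $r\ge2$:
\begin{align*}
E\alpha&=t^w\alpha, &&\text{a $k$-form of order $r$},\\
A_j\alpha&=a_j\,\alpha, &&\text{a $k$-form of order $r+j+1$},\\
B_j\alpha&=\frac{b_j\,\dd\alpha+\mu\,t^{-1}e_j\,\dd t\wedge\alpha}{\sqrt{\mu\,\mu(B_j\alpha)}}, &&\text{a $(k+1)$-form of order $r+j$}.
\end{align*}
The number $\mu(B_j\alpha)=(r+j+k+1)(r+j-1)$ is computed from the order and the form degree in the same way as $\mu(\alpha)$. For Whitney forms, which have order $1$, we have $E\phi_f=\phi_f$.

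\begin{lemma}\label{lem:poly}
Each of $E\alpha$, $A_j\alpha$ and $B_j\alpha$ is a trimmed polynomial form of degree at most its order.
\end{lemma}

\begin{proof}
By \eqref{eq:cone}, $\hat\alpha=E\alpha$ lies in $\mathcal H_r\Lambda^k$ and $\kappa\hat\alpha=0$. This proves the claim for $E\alpha$, and for $A_j\alpha=(1-t)J_j^{1,\beta}\hat\alpha$.

Write $z=J_j^{0,\beta}$. Since $t^w\dd\alpha=\dd\hat\alpha-wt^{-1}\dd t\wedge\hat\alpha$, the numerator of $B_j\alpha$ equals
\begin{equation}\label{eq:Bpoly}
(1-t)\big[(r-1)z+tz'\big]\dd\hat\alpha+w\big[(r-1)z-(1-t)z'\big]\dd t\wedge\hat\alpha .
\end{equation}
This is a polynomial form of degree at most $r+j$. Its part of degree $r+j$ is a multiple of $t^j(w\,\dd t\wedge\hat\alpha-t\,\dd\hat\alpha)$. That part is annihilated by $\kappa$, because $\kappa(\dd t\wedge\hat\alpha)=t\hat\alpha$ and $\kappa\dd\hat\alpha=w\hat\alpha$.
\end{proof}

Let $\cW(g)$ be the family of all Whitney forms of $g$, where $\phi_f$ has home $f$. We define the family $\cG(g)$ of \emph{generators} by recursion. It is empty if $g$ is a point. Otherwise it consists of
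\[
E\alpha\ \ \big(\alpha\in\cG(g')\big),\qquad
A_j\alpha\ \ \big(\alpha\in\cW(g')\cup\cG(g')\big),\qquad
B_j\alpha\ \ \big(\alpha\in\cG(g')\big),
\]
for all $j\ge0$. If $\alpha$ has home $f$, then $E\alpha$ has home $f$, while $A_j\alpha$ and $B_j\alpha$ have home $f\cup\{v\}$. By induction, every generator has order at least $2$ and form degree less than the dimension of its home.

For a generator $\psi$ we put
\[
D\psi=\dd\psi/\sqrt{\mu(\psi)},
\]
and give $D\psi$ the order and the home of $\psi$. Our basis is
\[
\Psi(g)=\cW(g)\cup\cG(g)\cup D\cG(g).
\]
These are indexed families. We will see that their members are distinct.

\begin{lemma}\label{lem:trace}
Let $h$ be a face of $g$. Then $\Tr_h$ annihilates the members of $\Psi(g)$ whose home is not contained in $h$. It maps the others bijectively onto $\Psi(h)$, preserving the three subfamilies, the order and the home.
\end{lemma}

\begin{proof}
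This is standard for Whitney forms, and traces commute with $\dd$. So it suffices to treat generators, which we do by induction on $\dim g$.

On $g'$ we have $t=1$, and $a_j(1)=b_j(1)=0$. Thus $\Tr_{g'}E\alpha=\alpha$ and $\Tr_{g'}A_j\alpha=\Tr_{g'}B_j\alpha=0$. This settles the case $h\subset g'$. If $h=\{v\}$, all generators have zero trace, since $E\alpha$ vanishes at $v$ and $B_j\alpha$ has positive form degree.

In the remaining case $h$ has last vertex $v$ and opposite facet $h'=h\cap g'$, and the collapsed coordinates of $g$ restrict to those of $h$. Hence $\Tr_hE\alpha=E\,\Tr_{h'}\alpha$, and likewise for $A_j$ and $B_j$. The induction hypothesis for $h'\subset g'$ finishes the proof.
\end{proof}

\subsection{Orthogonality}

\begin{lemma}\label{lem:ortho}
The members of $\Psi(g)$ with home $g$ are orthonormal for $\langle\cdot,\cdot\rangle_g$. Moreover, for every generator $\alpha$ of $g'$,
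\begin{equation}\label{eq:dB}
\dd B_j\alpha=-\sqrt{\mu(B_j\alpha)/\mu(\alpha)}\;e_j\,\dd t\wedge\dd\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We first record two eigenvalue relations. Define
\[
L_Aa=-t^{k+1}(1-t)(t^{-k}a')'+\frac{\mu a}{t},\qquad
L_Be=-\big(t^{k+2}(1-t)(t^{-k-1}e)'\big)'+\frac{\mu e}{t}.
\]
With $\gamma_\ell=\mu-\ell(\ell-k-1)$, a direct calculation gives
\[
L_At^\ell=\ell(\ell-k-1)t^\ell+\gamma_\ell t^{\ell-1},\qquad
L_Bt^\ell=(\ell+1)(\ell-k-1)t^\ell+\gamma_\ell t^{\ell-1}.
\]
Since $\gamma_w=0$ and $(L_Aa)(1)=\mu a(1)$, the operator $L_A$ preserves $t^w(1-t)\cP_j$ and $L_B$ preserves $t^w\cP_j$, for every $j$. On these spaces, integration by parts over $[0,1]$ gives
\begin{align}
\int\frac{(L_Aa)\,\tilde a}{t^{k+1}(1-t)}&=\int\frac{a'\tilde a'}{t^{k}}+\mu\int\frac{a\tilde a}{t^{k+2}(1-t)},\label{eq:LA}\\
\int\frac{(L_Be)\,\tilde e}{t^{k+1}}&=\int t^{k+2}(1-t)(t^{-k-1}e)'(t^{-k-1}\tilde e)'+\mu\int\frac{e\tilde e}{t^{k+2}}.\label{eq:LB}
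\end{align}
The boundary terms vanish at $t=1$, and they are $O(t^\beta)$ at $t=0$, where $\beta=2w-k-1\ge1$.

So $L_A$ is symmetric for the weight $t^{-k-1}(1-t)^{-1}$, for which the $a_j$ are orthonormal. Likewise $L_B$ is symmetric for the weight $t^{-k-1}$, for which the $e_j$ are orthonormal. It follows that the $a_j$ and $e_j$ are eigenfunctions. Comparing leading coefficients gives
\begin{equation}\label{eq:eigen}
L_Aa_j=\mu(A_j\alpha)\,a_j,\qquad L_Be_j=\mu(B_j\alpha)\,e_j .
\end{equation}
Let $\tilde B_j$ be the numerator of $B_j\alpha$. Then $\dd\tilde B_j=-(L_Be_j)\,\dd t\wedge\dd\alpha$, which proves \eqref{eq:dB}.

We prove orthonormality by induction on $m=\dim g$, the case of a point being trivial. Each member of $\Psi(g)$ with home $g$ is built from one $\alpha\in\cW(g')\cup\cG(g')$ with home $g'$, and its slices lie in the span of $\alpha$ and $\dd\alpha$. Here we regard $\phi_g=\pm\sqrt m\,t^{m-1}\dd t\wedge\phi_{g'}$ as built from $\phi_{g'}$. By \eqref{eq:norm} and the induction hypothesis, forms built from different $\alpha$ are orthogonal.

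Now fix $\alpha$. We have $\|\alpha\|_{g'}=1$ and $\|\dd\alpha\|_{g'}^2=\mu$. This is also true for $\alpha=\phi_{g'}$, where $\mu=0$. The $k$-forms $A_j\alpha$ are orthonormal by \eqref{eq:norm}. For the $(k+1)$-forms $\dd A_j\alpha=a_j\dd\alpha+a_j'\dd t\wedge\alpha$ and $\tilde B_j$, formulas \eqref{eq:norm} and \eqref{eq:LA}--\eqref{eq:eigen} give
\[
\langle\dd A_i\alpha,\dd A_j\alpha\rangle_g=\mu(A_j\alpha)\,\delta_{ij},\qquad
\langle\tilde B_i,\tilde B_j\rangle_g=\mu\,\mu(B_j\alpha)\,\delta_{ij},
\]
and
\[
\langle\dd A_i\alpha,\tilde B_j\rangle_g=\mu\int_0^1\big(a_i\,t^{-k-1}e_j\big)'\,\dd t=0 .
\]
By \eqref{eq:dB}, the $(k+2)$-forms $DB_j\alpha=-e_j\,\dd t\wedge D\alpha$ are orthonormal. Finally, \eqref{eq:norm} gives $\|\phi_g\|_g=1$, and it shows that $\langle\phi_g,\dd A_j\phi_{g'}\rangle_g$ is a multiple of $\int_0^1a_j'=0$.
\end{proof}

\subsection{Geometric decompositions}

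\begin{theorem}\label{thm:basis}
The family $\Psi(T)$ is a geometrically decomposed basis of the polynomial forms on $T$. For every $r\ge1$:
\begin{enumerate}
\item its $k$-forms of order at most $r$ are a basis of $\cP_r^-\Lambda^k(T)$;
\item these, together with the $k$-forms in $D\cG(T)$ of order $r+1$, are a basis of $\cP_r\Lambda^k(T)$.
\end{enumerate}
In each case the members with home $T$ are a basis of the trace-free subspace.
\end{theorem}

\begin{proof}
Consider a nontrivial finite combination of members, and let $f$ be minimal among the homes of the members that occur in it. By Lemmas~\ref{lem:trace} and~\ref{lem:ortho}, its trace on $f$ is nonzero. So $\Psi(T)$ is linearly independent and geometrically decomposed, and a combination is trace-free exactly when all its members have home $T$. By Lemma~\ref{lem:poly}, the forms listed in the theorem lie in the stated spaces.

We prove statement 2 by counting. Give a $k$-form of order $r$ in $\cW\cup\cG$ the \emph{weight} $r+k$, and give $D\psi$ the weight of $\psi$. The forms in statement 2 are the $k$-forms of weight at most $r+k$. Let $W_m$, $G_m$ and $S_m=W_m+(1+x)G_m$ be the generating functions of $\cW$, $\cG$ and $\Psi$ on an $m$-simplex, with $x$ marking the form degree and $z$ the weight. The operator $E$ preserves the weight, while $A_j$ and $B_j$ raise it by $j+1$. Hence
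\[
G_m=\frac{1+xz}{1-z}\,G_{m-1}+\frac{z}{1-z}\,W_{m-1},\qquad W_m-W_{m-1}=z(1+xz)^m .
\]
These relations give $S_m=\frac{1+xz}{1-z}S_{m-1}+z(1+xz)^m$. Since $S_0=z$, we obtain
\[
\frac{S_n}{1-z}=(1+xz)^n\big((1-z)^{-n-1}-1\big).
\]
For $r\ge1$ the coefficient of $x^kz^{r+k}$ is $\binom nk\binom{r+n}{n}=\dim\cP_r\Lambda^k(T)$. This proves statement 2.

For statement 1, expand $\omega\in\cP_r^-\Lambda^k(T)$ in the basis of statement 2. The terms of order $r+1$ add up to a closed form $\chi\in\cP_r^-\Lambda^k(T)$. Both $\dd$ and $\kappa$ annihilate the part of $\chi$ of degree $r$, so that part vanishes by \eqref{eq:homotopy}. Thus $\chi\in\cP_{r-1}\Lambda^k(T)$. This space is spanned by members of order at most $r$: for $r\ge2$ this follows from statement 2, and for $r=1$ the Whitney forms suffice. Linear independence now gives $\chi=0$.
\end{proof}

For $f\subset g$, the rule $\Tr_f\psi\mapsto\psi$, applied to the $\psi\in\Psi(g)$ with home $f$, defines an extension operator on trace-free polynomial forms. By Lemma~\ref{lem:trace} these operators are consistent under traces, as required in \cite{AFW09,Is}. Like those of \cite{Is}, they are independent of the degree and preserve both families. In addition they commute with $\dd$ on the span of the generators and their differentials, that is, on all trace-free polynomial forms with zero integral. Commuting extensions of a different kind are constructed in \cite{FW}.

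\subsection{An orthonormal basis for the $\rstar$ inner product}

For an $(n-q)$-form $\psi\in\Psi(T)$ with home $T$, define the polynomial $q$-form
\[
\eta_\psi=\rstar^{-1}\psi=(-1)^{q(n-q)}\lambda_T^{-1}\,\rstar\psi .
\]
The next result answers the question in \cite[Section 3.4]{Is}.

\begin{corollary}\label{cor:star}
The forms $\eta_\psi$ are orthonormal for $\langle\cdot,\cdot\rangle_\star$, and $\int_T\eta_\psi\wedge\chi=\delta_{\psi\chi}$ for all $(n-q)$-forms $\psi,\chi\in\Psi(T)$ with home $T$. Every space $\cP_r\Lambda^q(T)$ and $\cP_r^-\Lambda^q(T)$ is spanned by the $\eta_\psi$ that it contains. If $\psi$ is a generator and $\eta_{D\psi}$ is a $q$-form, then
\[
\dd\eta_{D\psi}=(-1)^{q+1}\sqrt{\mu(\psi)}\;\eta_\psi ,
\]
and all the other $\eta_\chi$ are closed.
\end{corollary}

\begin{proof}
The first two sentences follow from \eqref{eq:iso}, \eqref{eq:isometry}, Lemma~\ref{lem:ortho} and Theorem~\ref{thm:basis}. If $\eta_\chi$ is a $q$-form and $\psi$ is any member with home $T$ and form degree $n-q-1$, then Stokes' theorem gives
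\[
\langle\dd\eta_\chi,\eta_\psi\rangle_\star=\int_T\dd\eta_\chi\wedge\psi=(-1)^{q+1}\int_T\eta_\chi\wedge\dd\psi=(-1)^{q+1}\langle\chi,\dd\psi\rangle_T .
\]
The right side vanishes unless $\psi$ is a generator and $\chi=D\psi$.
\end{proof}

\section{Sparsity}

\subsection{Previous sparsity results}

Sparse element matrices were obtained for $H^1$ on triangles by Beuchler and Sch\"oberl \cite{BS} and on tetrahedra by Beuchler and Pillwein \cite{BP}. Beuchler, Pillwein and Zaglmayr treated $H(\mathrm{div})$ and $H(\mathrm{curl})$ \cite{BPZ12,BPZ13}. The proofs on tetrahedra rely on computer algebra. Without sparsity, sum factorization applies an element matrix in $O(p^{n+1})$ operations; see \cite{Ki} for the de Rham complex.

Our proof evaluates no matrix entries. We show that each basis form has many vanishing moments, and deduce that it is nearly orthogonal to lower degrees along every member of a flag of faces.

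\subsection{Canonical moments}

\begin{lemma}\label{lem:moments}
Let $\psi\in\cW(g)\cup\cG(g)$ have order $R$, and let $h$ be a face of $g$. Then, for $\eta$ of complementary form degree,
\[
\int_h\psi\wedge\eta=0\quad\text{if }\eta\in\cF^-_{R-1}(h),\qquad
\int_h\dd\psi\wedge\eta=0\quad\text{if }\eta\in\cF_{R-2}(h).
\]
\end{lemma}

\begin{proof}
The second assertion follows from the first by Stokes' theorem, because $\eta$, $\dd\eta$ and the traces of $\eta$ then lie in $\cF_{R-2}\subset\cF_{R-1}^-$. The first is empty for Whitney forms.

For generators we use induction on $\dim g$. By Lemma~\ref{lem:trace} the assertion holds on all proper faces, so let $h=g$. Then $\eta$ has positive form degree. Split $\eta$ into homogeneous parts about $v$, and apply the homotopy formula to those of less than top degree. By \eqref{eq:homotopy} and \eqref{eq:cone}, $\eta$ is a sum of forms
\[
t^\ell\zeta\quad(\ell\le R-1)\qquad\text{and}\qquad\dd(t^\ell\zeta)\quad(\ell\le R-2),\qquad\text{where }\zeta\in\cF_\ell^-(g').
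\]
For the second kind we apply Stokes' theorem. The boundary terms vanish by the assertion on proper faces, since $t^\ell\zeta\in\cF^-_{R-1}(g)$. As $t^\ell\zeta$ contains no $\dd t$, it remains to prove
\begin{equation}\label{eq:two}
\int_0^1t^\ell\!\int_{g'}\psi^1_t\wedge\zeta\;\dd t=0\quad(\ell\le R-1),\qquad
\int_0^1t^\ell\!\int_{g'}(\dd\psi)^1_t\wedge\zeta\;\dd t=0\quad(\ell\le R-2).
\end{equation}
Let $\psi$ be built from $\alpha$ of order $r$. Up to constant factors, and using \eqref{eq:dB}, the relevant slices are
\[
\begin{array}{c|ccc}
\psi&R&\psi_t^1&(\dd\psi)_t^1\\\hline
E\alpha&r&0&t^{w-1}\alpha\\
A_j\alpha&r+j+1&0&a_j'\,\alpha\\
B_j\alpha&r+j&t^{-1}e_j\,\alpha&e_j\,\dd\alpha
\end{array}
\]
By induction, $\int_{g'}\alpha\wedge\zeta=0$ for $\ell\le r-1$ and $\int_{g'}\dd\alpha\wedge\zeta=0$ for $\ell\le r-2$. This settles the first row. Since $w-1=\beta-r$, the integrals in $t$ that remain in \eqref{eq:two} are
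\begin{align*}
\int t^\ell a_j'&=-\ell\int t^{\ell-r}J_j^{1,\beta}\,t^\beta(1-t), && r\le\ell\le r+j-1,\\
\int t^{\ell-1}e_j&=\int t^{\ell-r}J_j^{0,\beta}\,t^\beta, && r\le\ell\le r+j-1,\\
\int t^{\ell}e_j&=\int t^{\ell-r+1}J_j^{0,\beta}\,t^\beta, && r-1\le\ell\le r+j-2.
\end{align*}
Each pairs a Jacobi polynomial of degree $j$ with a monomial of lower degree, and so vanishes.
\end{proof}

\begin{theorem}\label{thm:trunc}
For $r\ge1$, each of the canonical projections $\Pi_r^-$ and $\Pi_r$ fixes the members of $\Psi(T)$ that lie in its range and annihilates all the others.
\end{theorem}

\begin{proof}
Let $\psi$ be a generator of order $R$. If $R\ge r+1$, then $\cF_{r-1}\subset\cF_r^-\subset\cF_{R-1}^-$ and $\cF_{r-1}\subset\cF_{R-2}$. So Lemma~\ref{lem:moments} gives $\Pi_r^-\psi=\Pi_r\psi=0$ and $\Pi_r^-D\psi=0$. If $R\ge r+2$, then $\cF_r^-\subset\cF_{R-2}$ and so $\Pi_rD\psi=0$. By Theorem~\ref{thm:basis}, in every other case the member lies in the range.
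\end{proof}

\subsection{Bandedness}

Number the vertices of $T$ from $0$ to $n$, and let $T_m=\{0,\dots,m\}$. Every $\psi\in\cW(T)\cup\cG(T)$ is the last term of a chain $\psi_M,\dots,\psi_n$ of forms $\psi_m$ on $T_m$. Here $\psi_M$ is a Whitney form whose home has last vertex $M$, and each later term is obtained by applying $E$, some $A_j$ or some $B_j$.

Let $r_m(\psi)$ be the order of $\psi_m$ for $m\ge M$, and let $r_m(\psi)=1$ for $m<M$. We call $(r_1,\dots,r_n)$ the \emph{profile} of $\psi$, and of $D\psi$ if $\psi$ is a generator. The profile determines the indices $j$. Each vertex lies in the home of $\psi_M$, or is a step of type $A$, or is a step of type $B$, or is none of these. So at most $2\cdot4^{n+1}$ members of $\Psi(T)$ share a profile.

An \emph{$m$-section} of $T$ is a set on which $\lambda_{m+1},\dots,\lambda_n$ take fixed positive values with sum less than one. The only $n$-section is $T$. A \emph{component} of a form is its value on constant vectors.

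\begin{lemma}\label{lem:section}
Let $\psi\in\cW(T)\cup\cG(T)$ and $1\le m\le n$. On every $m$-section, each component of $\psi$ and of $\dd\psi$ is a polynomial of degree at most $r_m(\psi)+1$ that is $L^2$-orthogonal to all polynomials of degree at most $r_m(\psi)-m-3$.
\end{lemma}

\begin{proof}
Suppose first that $m\ge M$. Let $s_i=\lambda_0+\dots+\lambda_i$, and pull back forms from $T_m$ by $y=(\lambda_0,\dots,\lambda_m)/s_m$. The variable $t$ used at a step $i>m$ is $s_{i-1}/s_i$, which depends only on $\lambda_i,\dots,\lambda_n$. Hence both $\psi$ and $\dd\psi$ can be written as
\[
\psi_m\wedge\theta+\dd\psi_m\wedge\theta',
\]
where $\theta$ and $\theta'$ are forms in the variables $\lambda_{m+1},\dots,\lambda_n$ alone. The components of $\theta$ and $\theta'$ are constant on each $m$-section, and $y$ maps the section affinely onto $T_m$.

For a constant vector $X$ we have $\dd y_i(X)=(\dd\lambda_i(X)-y_i\,\dd s_m(X))/s_m$. So along a section, in the coordinates $y_1,\dots,y_m$, the derivative of $y$ maps $X$ to a constant vector plus a constant multiple of the position vector. An alternating form can receive the position vector at most once. Each component of $\psi$ or $\dd\psi$ on the section is therefore a sum of components of $\psi_m$ and $\dd\psi_m$, multiplied by affine functions of $y$.

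The components of $\psi_m$ and $\dd\psi_m$ have degree at most $r_m$. By Lemma~\ref{lem:moments} they are orthogonal on $T_m$ to $\cP_{r_m-m-2}$, because $\cF_{r_m-2}(T_m)$ contains every form with coefficients of that degree. This proves the claim for $m\ge M$.

If $m<M$, then $r_m=r_M=1$ and every $m$-section lies in an $M$-section. The degree bound follows, and the orthogonality claim is empty.
\end{proof}

\begin{theorem}\label{thm:sparse}
Let $a(u,v)$ be the integral over $T$ of a bilinear expression in the components of $(u,\dd u)$ and $(v,\dd v)$, with coefficients that are polynomials of degree at most $\nu$. If $\psi,\chi\in\Psi(T)$ and $a(\psi,\chi)\ne0$, then
\[
|r_m(\psi)-r_m(\chi)|\le\nu+m+3\qquad\text{for }m=1,\dots,n .
\]
Consequently each row and each column of the infinite matrix of $a$ has at most $C(\nu+1)^n$ nonzero entries.
\end{theorem}

\begin{proof}
Suppose that $r_m(\psi)\ge r_m(\chi)+\nu+m+4$. On an $m$-section, a coefficient times a component of $\chi$ or $\dd\chi$ has degree at most $r_m(\chi)+\nu+1\le r_m(\psi)-m-3$. By Lemma~\ref{lem:section} the integral over every $m$-section vanishes, so $a(\psi,\chi)=0$. The same argument applies with $\psi$ and $\chi$ exchanged. A row or column thus has at most $2\cdot4^{n+1}\prod_{m=1}^n(2\nu+2m+7)$ nonzeros.
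\end{proof}

\section{Conditioning}

\subsection{Previous bounds}

Condition numbers of hierarchical bases were studied by Olsen and Douglas \cite{OD} and by Hu, Guo and Katz \cite{HGK}. For the scalar interior functions on an $n$-cube, Maitre and Pourquier \cite{MP} found the orders $p^{2n}$ for the mass matrix and $p^{2(n-1)}$ for the stiffness matrix after diagonal scaling. Hu and Winther \cite{HW} obtain degree-independent $L^2$ bounds for scalar elements on simplices by replacing bases with frames. We are not aware of earlier upper and lower bounds of matching polynomial order for hierarchical bases of $k$-forms on simplices.

\subsection{Weighted estimates}

We need the standard inverse inequalities, with constants that are uniform in the exponents.

\begin{lemma}\label{lem:inverse}
Let $z$ be a polynomial of degree at most $p$ on $g$, where $p\ge1$, and let $0\le a_i\le b_i\le1$ for $i\in g$. Then
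\[
\int_gz^2\prod_i\lambda_i^{a_i}\le Cp^{2\sum_i(b_i-a_i)}\int_gz^2\prod_i\lambda_i^{b_i}.
\]
Also $\|z\|_{L^2(h)}\le Cp^{\dim g-\dim h}\|z\|_{L^2(g)}$ for every face $h$.
\end{lemma}

\begin{proof}
Use collapsed coordinates about an arbitrary vertex $i$, and fix $y$. Expansion in Legendre polynomials gives $\max_{[1/2,1]}z^2\le2(p+1)^2\int_{1/2}^1z^2\,\dd t$. Taking $t=1$ proves the trace inequality for a facet, and iteration proves it for all faces.

With $\epsilon=1/(4(p+1)^2)$, the same bound gives $\int_{1-\epsilon}^1z^2\le\int_{1/2}^{1-\epsilon}z^2$. This inequality persists after inserting the nonincreasing weight $(1-t)^{a_i}$. The remaining weights and the Jacobian contribute a power of $t$ that is comparable to $1$ on $[1/2,1]$. So, up to a factor $C$, the left side of the first claim is bounded by the same integral over $\{\lambda_i\ge\epsilon\}$. There $1\le(\lambda_i/\epsilon)^{b_i-a_i}$. Repeat this for each vertex.
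\end{proof}

We next measure the extension from a face $f$ to $g$ in a norm that is stronger than $L^2$. Fix $0<\delta\le1$. Put $\delta_i=0$ for $i\in f$ and $\delta_i=\delta$ for $i\in g\setminus f$. For a $k$-form $\omega$, at an interior point of $g$, define
\[
|\omega|_f^2=\min\Big\{\sum_{|\rho|=k}c_\rho^2\prod_{i\in g\setminus\rho}\lambda_i^{\delta_i-1}\ :\ \omega=\sum_{|\rho|=k}c_\rho(\dd\lambda)_\rho\Big\},
\qquad N_{f,g}(\omega)^2=\int_g|\omega|_f^2 .
\]
This is a norm, and $\|\omega\|_{L^2(g)}\le CN_{f,g}(\omega)$. Constants will not depend on $\delta$. The explicit formulas for $\phi_f$ and $\dd\phi_f$ give
\begin{equation}\label{eq:whitneyN}
N_{f,g}(\phi_f)^2+N_{f,g}(\dd\phi_f)^2\le C\int_g\prod_{i\in g\setminus f}\lambda_i^{\delta-1}\le C\delta^{-|g\setminus f|}.
\end{equation}

\begin{lemma}\label{lem:slices}
If $f'=f\cap g'$ is not empty, then every $k$-form $\omega$ on $g$ satisfies
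\[
N_{f,g}(\omega)^2\le C\int_0^1\Big(t^{-k-1}(1-t)^{\delta_v-1}N_{f',g'}(\omega_t^0)^2+t^{1-k}N_{f',g'}(\omega^1_t)^2\Big)\dd t .
\]
\end{lemma}

\begin{proof}
Let $m=\dim g$. For $\rho\subset g'$ put $Y(\rho)=\prod_{i\in g'\setminus\rho}y_i^{\delta_i-1}$, which does not increase when $\rho$ grows. If $\sigma\subset g'$ has $k$ elements, then the weight of $(\dd\lambda)_\sigma$ in the definition of $|\cdot|_f^2$ is at most
\[
t^{k-m}(1-t)^{\delta_v-1}Y(\sigma).
\]

Let $\rho\subset g'$ have $k$ elements. Since $t\,\dd y_i=\dd\lambda_i-y_i\dd t$ and $\dd t=\sum_{l\in g'}\dd\lambda_l$,
\[
t^k(\dd y)_\rho=(\dd\lambda)_\rho+\sum_{i\in\rho}\sum_{l\in g'}\pm\,y_i\,\dd\lambda_l\wedge(\dd\lambda)_{\rho\setminus i}.
\]
If $\sigma\supset\rho\setminus i$, then $y_i^2Y(\sigma)\le Y(\rho)$. Hence
\[
t^{m-1}|(\dd y)_\rho|_f^2\le Ct^{-k-1}(1-t)^{\delta_v-1}Y(\rho).
\]

Now let $\rho\subset g'$ have $k-1$ elements. Using $\dd t=(1-t)\sum_{l\in g'}\dd\lambda_l-t\,\dd\lambda_v$, we get
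\[
t^{k-1}\dd t\wedge(\dd y)_\rho=(1-t)\sum_{l\in g'}\dd\lambda_l\wedge(\dd\lambda)_\rho-t\,\dd\lambda_v\wedge(\dd\lambda)_\rho .
\]
The weight of the last wedge product is at most $t^{k-1-m}Y(\rho)$. So every term on the right has squared norm at most $t^{k-m}Y(\rho)$, and
\[
t^{m-1}|\dd t\wedge(\dd y)_\rho|_f^2\le Ct^{1-k}Y(\rho).
\]
Apply these two bounds to the minimizing representations of the slices, and integrate. The factor $t^{m-1}$ is the Jacobian.
\end{proof}

\begin{lemma}\label{lem:extension}
If $u=\sum c_\psi\psi$ is a finite combination of $k$-forms in $\Psi(g)$ with home $f$, then
\[
N_{f,g}(u)^2\le C\delta^{-|g\setminus f|}\sum c_\psi^2 .
\]
\end{lemma}

\begin{proof}
We use induction on $\dim g$. By \eqref{eq:whitneyN} we may assume that $\phi_f$ does not occur in $u$, and so that $f'=f\cap g'$ is not empty. Let $V$ be the span of the members of $\Psi(g')$ with home $f'$, and put $K=C\delta^{-|g'\setminus f'|}$. By Lemmas~\ref{lem:trace} and~\ref{lem:ortho}, the sum of the squared coefficients of $\omega\in V$ is $\|\Tr_{f'}\omega\|_{f'}^2$. So the induction hypothesis reads
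\begin{equation}\label{eq:IH}
N_{f',g'}(\omega)^2\le K\|\Tr_{f'}\omega\|_{f'}^2,\qquad\omega\in V.
\end{equation}

\emph{Case $v\notin f$.} Then $u$ is a combination of forms
\[
E\alpha=t^w\alpha\qquad\text{and}\qquad DE\alpha=t^wD\alpha+w\mu^{-1/2}t^{w-1}\dd t\wedge\alpha ,
\]
where $\alpha$ is a generator with home $f$. In both cases $w\ge k+1$ and $\mu\ge w$. In each of the two slices, different terms involve different members of $\Psi(g')$. The claim follows from Lemma~\ref{lem:slices} and \eqref{eq:IH}, because
\[
\int_0^1t^{2w-k-1}(1-t)^{\delta-1}\dd t\le\frac1\delta,\qquad
\frac{w^2}{\mu}\int_0^1t^{2w-k-1}\dd t=\frac{w^2}{\mu(2w-k)}\le1 .
\]

\emph{Case $v\in f$.} The slices of $u$ lie in $V$, with one exception. If $k=\dim f$, the forms $DA_j\phi_{f'}$, with coefficients $c_j$, contribute the term
\[
a(t)\,\dd\phi_{f'},\qquad a=\sum_jc_j\,\mu(A_j\phi_{f'})^{-1/2}a_j .
\]
This term has zero trace on $f$. Let $\tilde u$ be $u$ with this term removed. We apply Lemma~\ref{lem:slices}, then \eqref{eq:IH}, then \eqref{eq:norm} on the simplex $f$. The weights in the first and last of these agree, so
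\[
N_{f,g}(\tilde u)^2\le CK\|\Tr_f\tilde u\|_f^2=CK\|\Tr_fu\|_f^2=CK\sum c_\psi^2 .
\]

For the exceptional term, Lemma~\ref{lem:slices} and \eqref{eq:whitneyN} give
\[
N_{f,g}(a\,\dd\phi_{f'})^2\le CK\int_0^1\frac{a^2}{t^{k+1}(1-t)}=CK\Big(\int_0^1\frac{a^2}{t^{k+1}}+\int_0^1\frac{a^2}{t^k(1-t)}\Big).
\]
Here $k\ge1$, and $\phi_{f'}$ is a $(k-1)$-form. By Lemma~\ref{lem:ortho} on $f$, the last integral is at most $\sum c_j^2$, and $\int_0^1(a')^2t^{1-k}=\sum c_j^2$. Since $a=O(t^k)$ at $0$, Hardy's inequality gives $\int_0^1a^2t^{-k-1}\le(2/k)^2\int_0^1(a')^2t^{1-k}$. Finally $|g'\setminus f'|=|g\setminus f|$ in this case, which completes the induction.
\end{proof}

\subsection{The condition number of the basis}

\begin{theorem}\label{thm:cond}
Let $p\ge1$, and let $u=\sum c_\psi\psi\in\cP_p\Lambda^k(T)$. Then
\[
c\,\|u\|_{L^2(T)}^2\le\sum c_\psi^2\le C\big(p^2\log(p+2)\big)^{n-k}\|u\|_{L^2(T)}^2 .
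\]
\end{theorem}

\begin{proof}
Write $u=\sum_fu_f$, where $u_f$ collects the terms with home $f$, and let $c_f$ be the Euclidean norm of their coefficients. Only faces of dimension at least $k$ occur. Lemma~\ref{lem:extension} with $\delta=1$ gives $\|u_f\|_{L^2(T)}\le Cc_f$, which proves the first inequality.

For the second, take $\delta=1/\log(p+2)$, so that $p^\delta\le e$. Let $g$ be a face of dimension $m\ge k$. By Theorem~\ref{thm:basis}, $\Tr_gu_g\in\mathring\cP_p\Lambda^k(g)$. By \eqref{eq:iso} it equals $\rstar\eta$ for an $(m-k)$-form $\eta$ of degree at most $p$. By \eqref{eq:isometry} and Lemmas~\ref{lem:trace} and~\ref{lem:ortho},
\begin{equation}\label{eq:cg}
c_g^2=\sum_\tau\int_g\lambda_\tau\eta_\tau^2=\int_g\eta\wedge u_g=\int_g\eta\wedge u-\sum_{f\subsetneq g}\int_g\eta\wedge u_f ,
\end{equation}
where $\tau$ runs over the faces of $g$ with $m-k+1$ vertices.

For each vertex $i$, the functions $\eta_\tau$ with $\tau\ni i$ are, up to sign, the coordinates of $\eta$ in a constant basis. Using $\sum_i\lambda_i=1$ and Lemma~\ref{lem:inverse}, we get
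\[
\|\eta\|_{L^2(g)}^2\le C\sum_{i\in g}\sum_{\tau\ni i}\int_g\lambda_i\eta_\tau^2\le Cp^{2(m-k)}c_g^2 .
\]
Together with the trace inequality, this gives
\[
\Big|\int_g\eta\wedge u\Big|\le Cp^{m-k}c_g\cdot p^{n-m}\|u\|_{L^2(T)} .
\]

Now let $f\subsetneq g$. Insert the minimizing representation of $\Tr_gu_f$, and use $\eta\wedge(\dd\lambda)_\rho=\pm\eta_{g\setminus\rho}\vol_g$. The Cauchy--Schwarz inequality and Lemmas~\ref{lem:inverse} and~\ref{lem:extension} give
\[
\Big|\int_g\eta\wedge u_f\Big|\le N_{f,g}(\Tr_gu_f)\Big(\sum_\tau\int_g\eta_\tau^2\prod_{i\in\tau}\lambda_i^{1-\delta_i}\Big)^{1/2}
\le C\delta^{-(m-\dim f)/2}c_f\cdot p^{(m+1)\delta}c_g .
\]
Substituting both bounds in \eqref{eq:cg} yields
\[
c_g\le Cp^{n-k}\|u\|_{L^2(T)}+C\sum_{f\subsetneq g}\delta^{-(m-\dim f)/2}c_f .
\]
By induction on $m$, starting at $m=k$, we obtain $c_g\le C\delta^{-(m-k)/2}p^{n-k}\|u\|_{L^2(T)}$. Squaring and summing over $g$ completes the proof.
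\end{proof}

\subsection{A lower bound for all hierarchical bases}

A hierarchical basis of either family contains a basis of the space of degree one in that family. The next theorem needs only this part of the hierarchy.

\begin{theorem}\label{thm:lower}
Let $X$ be $\cP_p^-\Lambda^k(T)$ or $\cP_p\Lambda^k(T)$. Consider any geometrically decomposed basis of $X$ that contains a basis of $\cP_1^-\Lambda^k(T)$ or of $\cP_1\Lambda^k(T)$. Its mass matrix has condition number at least $c\,p^{2(n-k)}$. In particular, this holds after every diagonal scaling.
\end{theorem}

\begin{proof}
We may assume $k<n$ and $p\ge2$. Fix a $k$-face $f$. The members with nonzero trace on $f$ are those with home $f$, and their traces are linearly independent. One of them, $\psi_0$, has degree at most one.

Let $J=1+\lfloor(p-2)/n\rfloor$, so that $J\ge p/(2n)$. Define a polynomial $\chi$ of degree $n(J-1)\le p-2$ by
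\[
\chi(\cos\theta)=\Big(\frac{\sin(J\theta/2)}{J\sin(\theta/2)}\Big)^{2n}.
\]
Then $\chi(1)=1$, and $|\chi(1-x)|\le\min\{1,(2/(J^2x))^n\}$ for $0<x\le1$.

Put $s=\sum_{i\in f}\lambda_i$ and $u=\chi(s)\psi_0\in\cP_{p-1}\Lambda^k(T)\subset X$. Since $s=1$ on $f$, we have $\Tr_fu=\Tr_f\psi_0$. So the coefficient of $\psi_0$ in $u$ is $1$, and the smallest eigenvalue of the mass matrix is at most $\|u\|_{L^2(T)}^2$.

The function $x=1-s$ has density at most $Cx^{n-k-1}$ with respect to the measure on $T$. Also $\|\psi_0\|_{L^\infty}\le C\|\psi_0\|_{L^2}$, because $\psi_0$ has degree at most one. Hence
\[
\|u\|_{L^2(T)}^2\le C\|\psi_0\|_{L^2(T)}^2\int_0^1\chi(1-x)^2x^{n-k-1}\dd x\le Cp^{-2(n-k)}\|\psi_0\|_{L^2(T)}^2 .
\]
The largest eigenvalue is at least the diagonal entry $\|\psi_0\|^2_{L^2(T)}$.
\end{proof}

\subsection{Meshes}

Let $\cT$ be a conforming simplicial mesh in $\mathbb R^n$, and fix any ordering of its vertices. Let $\cP_p^-\Lambda^k(\cT)$ and $\cP_p\Lambda^k(\cT)$ be the spaces of piecewise polynomial forms with single-valued traces. For a face $f$ of the mesh and a member of $\Psi(f)$ with home $f$, define a global form as follows. On each cell $T\supset f$ it is the corresponding member of $\Psi(T)$ given by Lemma~\ref{lem:trace}, and on all other cells it is zero. Call the resulting family $\Psi(\cT)$. Norms now refer to the metric of $\mathbb R^n$.

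\begin{corollary}\label{cor:mesh}
The family $\Psi(\cT)$ contains a basis of every space $\cP_p^-\Lambda^k(\cT)$ and $\cP_p\Lambda^k(\cT)$ with $p\ge1$. These bases have the following properties.
\begin{enumerate}
\item The Whitney forms, together with any set of generators and their differentials, span a subcomplex with the same cohomology as the Whitney complex.
\item A bilinear form as in Theorem~\ref{thm:sparse}, with piecewise polynomial coefficients of degree at most $\nu$, has a matrix with at most $C(\nu+1)^np^n\,\#\cT$ nonzeros. For fixed $\nu$ it can be assembled from tabulated reference matrices, and applied, in $O(p^n)$ operations per cell.
\item After scaling by its diagonal, the mass matrix has condition number at most $C(p^2\log(p+2))^{n-k}$.
\item For $k<n$, the matrix of $\int\langle\dd u,\dd v\rangle$ vanishes on the members $D\psi$. After scaling by its diagonal, its block on the generators has condition number at most $C(p^2\log(p+2))^{n-k-1}$.
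\end{enumerate}
In statements 3 and 4, the constant depends only on $n$ and the shape regularity of $\cT$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:trace}, the members of $\Psi(\cT)$ have single-valued traces. Conversely, if a piecewise polynomial form has single-valued traces, then its expansions on two cells have equal coefficients for the members whose home is a common face. So the first assertion follows from Theorem~\ref{thm:basis}.

The subcomplex in statement 1 is the direct sum of the Whitney complex and the exact complexes spanned by the pairs $\psi$, $D\psi$.

Statement 2 follows from Theorem~\ref{thm:sparse}. The construction is invariant under affine maps that preserve the vertex order, so for fixed $\nu$ each element matrix is a combination of a fixed number of sparse reference matrices.

For statement 3, let $T$ be a cell of diameter $h_T$. Squared $L^2$ norms of $k$-forms on $T$ are comparable to $h_T^{n-2k}$ times their reference values. Theorem~\ref{thm:cond} therefore gives $\|\psi\|_{L^2(T)}^2\le Ch_T^{n-2k}$, and then
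\[
\sum_\psi c_\psi^2\|\psi\|_{L^2(T)}^2\le C\big(p^2\log(p+2)\big)^{n-k}\|u\|_{L^2(T)}^2,\qquad u=\sum c_\psi\psi .
\]
In the other direction, Theorem~\ref{thm:sparse} and the Cauchy--Schwarz inequality give $\|u\|_{L^2(T)}^2\le C\sum_\psi c_\psi^2\|\psi\|_{L^2(T)}^2$. Summing both inequalities over the cells proves statement 3.

Finally, $\dd\psi=\sqrt{\mu(\psi)}\,D\psi$ for every generator. So the scaled block in statement 4 is a principal submatrix of the scaled mass matrix of $\cP_p\Lambda^{k+1}(\cT)$, and statement 3 applies.
\end{proof}

\end{document}
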